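\documentclass[a4paper,12pt,reqno,oneside]{amsart}

\usepackage{typearea}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{Int}
\def\Conf{\mathrm{Conf}}
\def\Map{\mathrm{Map}}
\def\x{\times}
\def\but{\setminus}
\def\eps{\varepsilon}
\def\phi{\varphi}
\renewcommand{\:}{\colon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\LL{\mathcal{L}}

\begin{document}

\title[Lifting near-projections to embeddings]{Lifting near-projections to embeddings.\\
The Prem Conjecture beyond the metastable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

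\begin{abstract}
We prove that a stable smooth map $N^n\to M^m$, $m\ge n$, which is a uniform limit of topological embeddings
in $M\x\R$ is the projection of a smooth embedding. A similar result holds for generic PL maps of polyhedra.
With $\R^k$ in place of $\R$ this fails for every $k\ge 2$, even for immersions whose double point obstruction
vanishes. Thus the Prem Conjecture holds in all dimensions if and only if $k=1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\:N\to M$ be a map from a compact space to a manifold.%
\footnote{Manifolds have no boundary unless the context says otherwise, and ``smooth'' means $C^\infty$.}
There are two ways of removing the self-intersections of $f$ with the help of $k$ extra coordinates.
The map $f$ is called a topological/PL/smooth {\it $k$-prem} if it lifts to a topological/PL/smooth embedding
$f\x g\:N\to M\x\R^k$.
It is called topologically/PL/smoothly {\it $k$-realizable} if the composition $N\to M\subset M\x\R^k$ is
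a uniform limit of such embeddings.
Every $k$-prem is $k$-realizable, since $g$ can be multiplied by a small number.

The {\it Prem Conjecture}, stated by Akhmetiev, Repov\v s and Skopenkov \cite{ARS}, says that the converse holds for
generic smooth maps $N^n\to\R^m$, at least in the metastable range $2(m+k)\ge 3(n+1)$.
As in \cite{AM}, we work with stable maps (see \cite{GG}) and allow any target manifold $M^m$, $m\ge n$.
For $k=1$ the conjecture was proved in \cite{ARS} for maps $N^n\to\R^{2n-1}$, $n\ge 3$, and for maps of
orientable surfaces to $\R^3$.
Akhmetiev and Melikhov \cite{AM} disproved it for $k=3$ and confirmed it in several ranges of dimensions; for $k=1$
their range is $2m>3n$, where $f$ has no triple points.
For $k=2$ they found counterexamples to a relative version, and among PL functions on surfaces.

Their results on stable smooth maps rest on the fact that in the metastable range both properties are governed
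by the double point set
\[\Delta_f=\{(x,y)\in N\x N\mid x\ne y,\ f(x)=f(y)\}\]
with its involution $(x,y)\mapsto(y,x)$.
A lift yields an equivariant map of $\Delta_f$ to the antipodal sphere $S^{k-1}$, and for a large class of maps this
condition is also sufficient \cite{M2}.
Realizability is equivalent to the existence of a {\it stable} equivariant map \cite{AM}.
The present paper is mainly about what happens outside the metastable range, where points of higher multiplicity
cannot be ignored.

\begin{maintheorem}\label{thA}
Every topologically $1$-realizable stable smooth map $f\:N^n\to M^m$, $m\ge n$, is a smooth $1$-prem.
\end{maintheorem}

No restriction is imposed on the singularities or on the multiplicities of $f$.
The approximating embeddings may be wild and may have codimension $1$ or $2$.
In fact they need not be embeddings: it is enough that their point-inverses become small (see Theorem \ref{general}).

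Theorem \ref{thA} extends the smoothing theorem of Melikhov \cite{M1}, which draws the same conclusion for
topological $1$-prems, and which is the last step of our proof.
With the triangulation theorem of \cite{M1} as the last step we get

\begin{theorem}\label{thPL}
Let $K$ be a finite simplicial complex of dimension $\le m$.
For almost every simplexwise linear map $f\:|K|\to\R^m$, if $f$ is topologically $1$-realizable,
then it is a PL $1$-prem.
\end{theorem}

Being a PL $1$-prem reduces to the satisfiability of a Boolean formula \cite{Go}.
So $1$-realizability of these maps is a finite combinatorial problem, in all dimensions.
Genericity cannot be dropped: some Morse functions on the circle are $1$-realizable but are not $1$-prems \cite{AM}.

\begin{maintheorem}\label{thB}
Let $k\ge 2$, $m>n$ and $3n-2m\ge 6k-8$.
Then there exists a stable smooth immersion $f\:N^n\to\R^m$ of a closed manifold such that
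\begin{enumerate}
\item $f$ is smoothly $k$-realizable;
\item there is an equivariant map $\Delta_f\to S^{k-1}$;
\item $f$ is not a topological $k$-prem.
\end{enumerate}
\end{maintheorem}

For instance, some self-transverse hypersurface $N^6\to\R^7$ is a uniform limit of smooth embeddings in $\R^9$
but is not the projection of any of them.
The counterexample of \cite{AM} works because it violates (2).
Theorem \ref{thB} shows that the conjecture cannot be repaired by adding (2) to the hypothesis.

For $k=2$ the failure begins exactly where the metastable range ends.

\begin{theorem}\label{sharp}
Let $m\ge n+2$ and $2(m+2)<3(n+1)$.
Then there exists a stable smooth immersion $N^n\to M^m$ between closed manifolds which is smoothly $2$-realizable
but is not a topological $2$-prem.
\end{theorem}

\begin{remark}
That there are no such examples when $2(m+2)\ge 3(n+1)$ follows by the argument used in \cite{AM} for $k=1$.
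Namely, a stable equivariant map $\Delta_f\to S^1$ forces the vanishing of an Euler class, which is the only
obstruction to an equivariant map $\Delta_f\to S^1$, and then \cite{M2} applies.
\end{remark}

From $k=3$ on, no fixed number of additional coordinates saves the conjecture.

\begin{theorem}\label{gap}
For every $K$ there exists a stable smooth immersion of a closed manifold in a Euclidean space which is smoothly
$3$-realizable but is not a topological $K$-prem.
\end{theorem}

The two main proofs are elementary.
An embedding close to $f$ in $M\x\R$ assigns to each $(x,y)\in\Delta_f$ an integer, the algebraic number of times
that the sheet through $x$ passes over the sheet through $y$.
At a triple point these integers satisfy a quadratic identity, which makes their signs into a linear order
(\S\ref{ordering}).
For $k\ge 2$ we show that a shear of the ambient space forces two families of lifts to commute as soon as they are
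allowed to leave the fibers (\S\ref{shearing}).
This is turned into examples in \S\ref{examples}.
Theorem \ref{gap} is deduced in \S\ref{unbounded} from the Sullivan conjecture.

The shear needs $m>n$, and the following case remains open.

\begin{problem}
Is every smoothly $2$-realizable finite covering between closed manifolds a $2$-prem?
\end{problem}

Nor do our methods decide whether every covering between closed orientable surfaces is a $2$-prem
(see \cite{Pe}, \cite{M3}).

\section{Ordering of sheets}\label{ordering}

Let $N$ be a compact metric space and $M$ a topological $m$-manifold, $m\ge 1$.
Let us call a map $f\:N\to M$ {\it $3$-transverse} if the following holds for $r=2$ and $r=3$.
Given distinct points $x_1,\dots,x_r\in N$ with a common image, there exist a chart $O\cong\R^m$ about this image
and a neighborhood $U$ of $(x_1,\dots,x_r)$ in $f^{-1}(O)^r$ such that the {\it difference map}
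\[U\to(\R^m)^{r-1},\qquad (y_1,\dots,y_r)\mapsto\big(f(y_1)-f(y_2),\ \dots,\ f(y_{r-1})-f(y_r)\big)\]
becomes the projection to $B$ under some homeomorphism $U\cong B\x L$.
Here $B\subset(\R^m)^{r-1}$ is a closed ball centered at $0$ and $L$ is a compact polyhedron.

\begin{lemma}\label{generic}
(a) Stable smooth maps are $3$-transverse.

(b) If $K$ is a finite simplicial complex of dimension $\le m$, then almost every simplexwise linear map
$f\:|K|\to\R^m$ is $3$-transverse and injective on each simplex.
\end{lemma}

\begin{proof}[Proof. (a)]
Maps with normal crossings are dense \cite[III.3.2]{GG}, so a stable map has normal crossings.
This means precisely that its difference maps are submersions at the points in question.
\end{proof}

\begin{proof}[(b)]
The injectivity on simplexes is clear.
Let us embed $|K|$ in the vector space $E$ with basis the vertices of $K$, so that $f$ is the restriction of a linear
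map $E\to\R^m$.
Fix open simplexes $\sigma_1,\dots,\sigma_r$.
For affinely independent points $x_i\in\sigma_i$, the value of the difference map at $(x_1,\dots,x_r)$ is
a surjective linear function of $f$.
By Sard's theorem, for almost every $f$ the point $0$ is a regular value of the difference map on the set of affinely
independent tuples in $\sigma=\sigma_1\x\dots\x\sigma_r$.
Other tuples do not matter.
Indeed, if three distinct points of $|K|$ are collinear, then a closed simplex containing the middle one contains
all three, so their images are distinct.

Thus at every tuple $x$ of distinct points with a common image, the difference map is an affine submersion on
the open cell $\sigma$ containing $x$.
Near $x$ the polyhedron $|K|^r\subset E^r$ is invariant under translations along $\sigma$, and the difference map is
linear on $E^r$.
Translations along a subspace of $T_x\sigma$ which maps isomorphically onto $(\R^m)^{r-1}$ give the required
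product structure.
\end{proof}

\begin{theorem}\label{general}
Let $f\:N\to M$ be $3$-transverse.
Suppose that there exist maps $f_\nu\x g_\nu\:N\to M\x\R$, $\nu=1,2,\dots$, such that $f_\nu\to f$ uniformly
and the supremum of the diameters of point-inverses of $f_\nu\x g_\nu$ tends to $0$.
Then $f$ is a topological $1$-prem.
\end{theorem}

We fix $f$, $f_\nu$ and $g_\nu$ as in the statement.
By a {\it box} about $(x,y)\in\Delta_f$ we mean a neighborhood $U\cong B\x L$ as in the definition above,
together with its chart $O$, such that $L$ is connected and $U$ misses the diagonal of $N\x N$.
Shrinking $B$ and $L$, we get arbitrarily small boxes.
For $0<\eta<1$ let $U_\eta=\eta B\x L$.
Then $H^m(U,\,U\but U_\eta)\simeq\Z$; all cohomology in this section is integral.

Let $\nu$ be large (depending on $U$ and $\eta$).
Then $f_\nu\x f_\nu$ sends $U$ into $O\x O$, the compact set $Z=U\cap\Delta_{f_\nu}$ lies in $U_\eta$, and
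the function $g_\nu(x')-g_\nu(y')$ has no zeros $(x',y')$ in $Z$.
According to its sign, $Z$ splits into disjoint compact sets $Z^+$ and $Z^-$.
Let us pull back a {\it Thom class}, that is, a generator of $H^m(O\x O,\ O\x O\but\Delta_O)$, by $f_\nu\x f_\nu$.
We get a class
\[\tau=\tau^++\tau^-\in H^m(U,\,U\but Z)=H^m(U,\,U\but Z^+)\oplus H^m(U,\,U\but Z^-).\]
The difference map of $f_\nu$ is close to the projection $U\to B$, so the image of $\tau$ generates
$H^m(U,\,U\but U_\eta)$.
Hence there is a unique integer $d_\nu(x,y)$ such that
\begin{equation}\label{def-d}
\tau^+=d_\nu(x,y)\,\tau\quad\text{in }H^m(U,\,U\but U_\eta).
\end{equation}
It depends neither on $\eta$ nor on the sign of the Thom class.
Let us identify two sequences of integers if they agree for all large $\nu$, and write $d(x,y)$ for the sequence
$d_\nu(x,y)$.

\begin{lemma}\label{double}
The sequence $d(x,y)$ does not depend on the box, is a locally constant function of $(x,y)\in\Delta_f$,
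and satisfies $d(x,y)+d(y,x)=1$.
\end{lemma}

\begin{proof}
For the first two assertions it suffices to compare a box $U$ with a sufficiently small box $U'\subset U$ about
any point of $\Delta_f\cap\Int U$.
We may assume that $f\x f$ sends $U'$ into $O''\x O''$, where $O''$ is a chart contained in the charts of both boxes.
The two Thom classes agree up to sign over $O''$.
The closure of $U'\but U'_{1/2}$ is compact and misses $\Delta_f$, so it misses $U_\eta$ for small $\eta$.
Then for large $\nu$ the relation \eqref{def-d} for $U$ restricts to the same relation in
$H^m(U',\,U'\but U'_{1/2})$.

The flip of $N\x N$ takes a box about $(x,y)$ to a box about $(y,x)$.
It preserves the Thom class up to sign and exchanges the roles of $Z^+$ and $Z^-$.
Hence $\tau^-=d_\nu(y,x)\,\tau$, which gives the last assertion.
\end{proof}

The next identity may be viewed as an inhomogeneous form of the three-term relation of Arnold and F.~Cohen
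in the cohomology of configuration spaces.

\begin{lemma}\label{triple}
If $x_1,x_2,x_3\in N$ are distinct and have the same image, then
\[\sum_{(i,j,l)}d(x_i,x_j)\,d(x_j,x_l)=1,\]
where the sum is over the six orderings of $1,2,3$.
\end{lemma}

\begin{proof}
By $3$-transversality there exist a ball $D\subset\R^{2m}$ centered at $0$ and a section
$s=(s_1,s_2,s_3)\:D\to N^3$ of the difference map with $s(0)=(x_1,x_2,x_3)$.
Choose boxes $U^{ij}$ about the points $(x_i,x_j)$.
Shrinking $D$, we may assume that $s_{ij}=(s_i,s_j)$ sends $D$ into $U^{ij}$, and that all $fs_i(D)$ lie in
one chart $O$ contained in the charts used so far.
Let $A_{ij}=s_{ij}^{-1}(U^{ij}\but U^{ij}_\eta)$.
For each ordering $(i,j,l)$ the open sets $A_{ij}\cup A_{jl}$ exhaust $D\but 0$ as $\eta\to 0$.
Fix $\eta$ so small that they all contain $\partial D$, and let $\nu$ be large.

Let $\tau_{ij}$ and $\tau_{ij}^\pm$ be the pullbacks by $s_{ij}$ of the classes $\tau$ and $\tau^\pm$ of the box
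$U^{ij}$.
Let $Y\subset D$ be the set where $f_\nu s_1=f_\nu s_2=f_\nu s_3$.
It is the disjoint union of six compact sets $Y_{ijl}$, defined by $g_\nu s_i>g_\nu s_j>g_\nu s_l$.
Let $\delta\subset O^3$ be the thin diagonal, and let
\[\vartheta=\sum\vartheta_{ijl}\in H^{2m}(D,\,D\but Y)=\bigoplus H^{2m}(D,\,D\but Y_{ijl})\]
be the pullback of a generator of $H^{2m}(O^3,\,O^3\but\delta)$ by $(f_\nu s_1,f_\nu s_2,f_\nu s_3)$.
Since $s$ is a section of the difference map and $f_\nu$ is close to $f$, the image of $\vartheta$ generates
$H^{2m}(D,\partial D)\simeq\Z$.

The product of the Thom classes of the diagonals $\{y_i=y_j\}$ and $\{y_j=y_l\}$ of $O^3$ also generates
$H^{2m}(O^3,\,O^3\but\delta)$.
Hence $\vartheta=\eps_{ijl}\,\tau_{ij}\tau_{jl}$ for some sign $\eps_{ijl}$.
The four products $\tau^\pm_{ij}\tau^\pm_{jl}$ are supported on four disjoint compact parts of $Y$, and the part
corresponding to $(+,+)$ is $Y_{ijl}$.
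Therefore $\vartheta_{ijl}=\eps_{ijl}\,\tau^+_{ij}\tau^+_{jl}$.
By \eqref{def-d} we have $\tau_{ij}^+=d_\nu(x_i,x_j)\,\tau_{ij}$ in $H^m(D,A_{ij})$.
Since $\partial D\subset A_{ij}\cup A_{jl}$, it follows that
\[\vartheta_{ijl}=d_\nu(x_i,x_j)\,d_\nu(x_j,x_l)\,\vartheta\quad\text{in }H^{2m}(D,\partial D).\]
It remains to add up these six equalities.
\end{proof}

For immersed surfaces and for simplicial maps the following criterion is known (see \cite{Gi}, \cite{Go}).

\begin{lemma}\label{order}
Suppose that each point-inverse of $f$ is linearly ordered so that the set $\{(x,y)\mid x\succ y\}$ is open in
$\Delta_f$.
Then $f$ is a topological $1$-prem.
\end{lemma}

\begin{proof}
The orders combine into a partial order $\preceq$ on $N$.
Its graph is closed in $N\x N$, being the complement of the open set $\{x\succ y\}$ in the closed set
$\{f(x)=f(y)\}$.
By Nachbin's theorem \cite[Ch.\ I]{Na}, if $x\not\preceq y$ in a compact Hausdorff space with a closed partial order,
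then some continuous non-decreasing function $h$ with values in $[0,1]$ satisfies $h(x)>h(y)$.
This inequality is an open condition on $(x,y)$, so a countable family $h_1,h_2,\dots$ serves all pairs $x\succ y$.
Then $g=\sum 2^{-i}h_i$ is strictly increasing on each point-inverse of $f$, and $f\x g$ is an embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Fix a non-principal ultrafilter on the set of indices $\nu$.%
\footnote{If $\Delta_f$ has finitely many components, one can pass to a subsequence instead.}
For $(x,y)\in\Delta_f$ let us write $x\succ y$ if the set of $\nu$ with $d_\nu(x,y)\ge 1$ belongs to it.
By Lemma \ref{double} this is an open condition, and exactly one of $x\succ y$ and $y\succ x$ holds.

Suppose that $x_1\succ x_2\succ x_3\succ x_1$.
Then there are arbitrarily large $\nu$ for which $d_\nu(x_1,x_2)$, $d_\nu(x_2,x_3)$ and $d_\nu(x_3,x_1)$ are
all $\ge 1$, and hence the three reversed values are all $\le 0$.
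In the sum of Lemma \ref{triple} the three even orderings then contribute at least $1$ each, and the three odd ones
at least $0$ each.
So the sum is at least $3$, which is a contradiction.
Thus $\succ$ is transitive, and Lemma \ref{order} applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thA} and \ref{thPL}]
The case $m=0$ is trivial.
Otherwise $f$ is a topological $1$-prem by Lemma \ref{generic} and Theorem \ref{general}.
By \cite[Theorem 3.4]{M1}, a stable smooth map $N^n\to M^m$, $m\ge n$, of a compact manifold which is a topological
$1$-prem is a smooth $1$-prem.
By \cite[Theorem 2.3]{M1}, a PL map of compact polyhedra with finite point-inverses which is a topological $k$-prem
is a PL $k$-prem.
\end{proof}

\begin{remark}
For a lift of $f$ the numbers $d_\nu(x,y)$ equal $0$ or $1$.
For an approximating embedding they can be arbitrary, as one sees by twisting the two strands near a crossing of
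a knot diagram.
So the lift which we obtain is in general not isotopic to the given embeddings.
Counting modulo $2$ would not suffice, since a cyclic order satisfies the identity of Lemma \ref{triple} modulo $2$.
\end{remark}

\section{Shearing of lifts}\label{shearing}

Fix $k\ge 2$ and $c\ge 1$.
Let $V=(\R^c)^3$, with points $u=(u_1,u_2,u_3)$, and let $D_\rho\subset V$ be the closed ball of radius $\rho$ about $0$.
Let $P$ be the disjoint union of the three disks $P_i=D_2\cap\{u_i=0\}$.
The obvious map $p\:P\to V$ is the model of a triple point in codimension $c$.
Let $\pi\:V\x\R^k\to V$ be the projection.

By a {\it near-lift} we mean a smooth embedding $e\:P\to V\x\R^k$ such that $\pi e=p$ outside $p^{-1}(D_1)$,
and $\pi e$ sends $p^{-1}(D_1)$ into $\Int D_2$.
Let $\LL$ be the space of near-lifts with the $C^\infty$ topology.
The symmetric group $S_3$ acts on $V$ and $P$ by permuting the indices, and hence on $\LL$.
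We note two simple properties of near-lifts.

\smallskip
{\it Smoothing.} The space $\LL$ is open in an affine space of smooth maps.
So, using a partition of unity, every map from a closed manifold to $\LL$ is homotopic to a smooth family of
near-lifts. This can be done equivariantly.

{\it Squeezing.} For a compact family of near-lifts $e$, all the sets $\pi e\big(p^{-1}(D_1)\big)$ lie in some $D_\rho$,
$1\le\rho<2$.
Let $h$ be a radial diffeomorphism of $D_2$ which is the identity near the boundary and sends $D_\rho$ into $D_\eps$.
It preserves each $P_i$ and commutes with $S_3$.
The embeddings $(h\x\id)\,e\,h^{-1}$ agree with $e$ near $\partial P$, and their projections are $2\eps$-close to $p$.

\smallskip
Let $\Conf$ be the space of triples $z=(z_1,z_2,z_3)$ of distinct points of $\R^k$.
We regard it as an invariant subspace of $\LL$, by identifying $z$ with the lift that puts $P_i$ at the constant height $z_i$.
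Fix a basepoint $z^0\in\Conf$, and let $e_0$ be the corresponding lift.

The fibration of $\Conf$ that forgets $z_1$ has a section, so the homotopy groups of its fiber
$\R^k\but\{z_2^0,z_3^0\}\simeq S^{k-1}\vee S^{k-1}$ inject into those of $\Conf$.
Let $x,y\in\pi_{k-1}(\Conf)$ be the classes of the spheres around $z^0_2$ and $z^0_3$ in this fiber, and consider the
Whitehead product
\[w=[x,[x,y]]\in\pi_{3k-5}(\Conf).\]
For $k=2$ the bracket is the commutator $[x,y]=xyx^{-1}y^{-1}$.
For $k\ge 3$ the class $w$ has infinite order by Hilton's theorem \cite{Hil}.

\begin{lemma}\label{shear}
The class $w$ is trivial in $\pi_{3k-5}(\LL)$.
\end{lemma}

For $k=2$ this is a relation of Goldsmith's homotopy braid group \cite{Gol}, where it is achieved by letting a strand
cross itself. Here no self-intersections will occur.

\begin{proof}
Let us say that a family of near-lifts is {\it supported} in a closed set $W\subset V\x\R^k$ if its members agree with
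$e_0$ outside $e_0^{-1}(W)$ and send $e_0^{-1}(W)$ into $W$.
We will represent $x$ and $[x,y]$ by families with disjoint supports.
Let $\delta=1/10$,
\[Q=\{u\in V\mid |u_1|,|u_2|,|u_3|\le\delta\}\quad\text{and}\quad R=\{u\in V\mid |u_1|,|u_2|\le\delta\}.\]

{\it Step 1. Localization.}
Throughout this step $\{i,j,l\}=\{1,2,3\}$, so that $P_i$ and $P_j$ meet along the $u_l$-axis.
Suppose that we are given a point $z\in\Conf$, and for each $l$ two smooth maps $h^l_i,h^l_j\:\R^c\to\R^k$ which are
nowhere equal and satisfy $h^l_i(0)=z_i$, $h^l_j(0)=z_j$.
Let $\chi\:\R^c\to[0,1]$ be a smooth function supported in the $\delta$-ball, with $\chi(0)=1$.
Define $g\:P\to\R^k$ on $P_i$ by
\[g(u)=z_i^0+\chi(u_j)\big(h^l_i(u_l)-z^0_i\big)+\chi(u_l)\big(h^j_i(u_j)-z^0_i\big)
-\chi(u_j)\chi(u_l)(z_i-z^0_i).\]
On the $u_l$-axis of $P_i$ this equals $h^l_i$, so $p\x g$ is an embedding.
The lifts $u\mapsto\big(u,g(tu)\big)$, $0\le t\le 1$, join it to the constant lift $z$.

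Now let $z$ run over a smooth based sphere representing $[x,y]$.
For each pair $i,j$ the sphere $(z_i,z_j)$ is null-homotopic in the space of pairs of distinct points of $\R^k$,
since at least one of $x$ and $y$ is trivial there.
Take a smooth based null-homotopy, stationary near its ends, and define $(h^l_i,h^l_j)$ by running it as $|u_l|$ grows
from $0$ to $\delta$.
Then the formula above gives a based sphere $\beta$ in $\LL$ which represents $[x,y]$ and is supported in $Q\x\R^k$.

For a sphere representing $x$, the pairs $(z_1,z_3)$ and $(z_2,z_3)$ are null-homotopic, and we treat them in the same way.
For the remaining pair we take the constant maps $h^3_1=z_1$ and $h^3_2=z_2$.
This gives a based sphere $\alpha$ in $\LL$ which represents $x$ and is supported in $R\x\R^k$.

{\it Step 2. Shear.}
Choose a unit vector $v\in\R^c$ and a smooth function $\phi\:\R^k\to\R$ with $\cos\phi(z_1^0)=0$ and
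$\sin\phi(z_2^0)=0$.
Define $\xi\:\R^k\to V$ and diffeomorphisms $\Phi_t$ of $V\x\R^k$, $0\le t\le 1$, by
\[\xi(z)=5\delta\big(\cos\phi(z)\,v,\ \sin\phi(z)\,v,\ 0\big),\qquad\Phi_t(u,z)=\big(u+t\xi(z),\,z\big).\]
The vector $\xi(z^0_i)$ lies in the plane $\{u_i=0\}$.
Let us extend $e_0$ and the members of $\beta$ over the three whole planes, at the heights $z_i^0$.
Then $\Phi_te_0=e_0\psi_t$, where $\psi_t$ translates the $i$th plane by $t\xi(z_i^0)$.
Hence $\beta_t=\Phi_t\beta\psi_t^{-1}$ is a family of embeddings, based at $e_0$ and supported in
$W_t=\Phi_t(Q\x\R^k)$.
Since $(5+\sqrt3)\delta<1$, we have $\pi(W_t)\subset\Int D_1$.
So $\beta_t$, restricted to $P$, is a based homotopy in $\LL$.

At every point of $W_1$ we have $\max(|u_1|,|u_2|)\ge(5/\sqrt2-1)\delta>\delta$.
Thus $\alpha$ and $\beta_1$ have disjoint supports, and the two modifications of $e_0$ can be made simultaneously.
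That is, $(s,s')\mapsto\alpha(s)+\beta_1(s')-e_0$ is a map $S^{k-1}\x S^{2k-3}\to\LL$ which extends
$\alpha\vee\beta_1$.
Therefore $[x,[x,y]]$ is trivial.
\end{proof}

The space $\Conf$ equivariantly deformation retracts onto a finite free $S_3$-complex $F$ of dimension $2k-2$
(see \cite{BZ}).

\begin{lemma}\label{rigid}
No $S_3$-equivariant map $\phi\:F\to F$ kills $w$.
\end{lemma}

\begin{proof}
We recall the cohomology of $F$ (see \cite{FH}).
The group $H^{k-1}(F)$ is free on classes $\omega_{12},\omega_{23},\omega_{31}$, which are permuted according to their
indices, with $\omega_{ji}=(-1)^k\omega_{ij}$.
The group $H^{2k-2}(F)$ is free of rank $2$ and is spanned by $\omega_{12}\omega_{23}$, $\omega_{23}\omega_{31}$ and
$\omega_{31}\omega_{12}$, whose sum is zero.
So it is an absolutely irreducible representation of $S_3$.
There is no other reduced cohomology.

By equivariance, $\phi^*\omega_{12}=a\omega_{12}+b(\omega_{23}+\omega_{31})$ and cyclically, and $\phi^*$ is the
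multiplication by some $\mu$ on $H^{2k-2}(F)$, where $a,b,\mu\in\Z$.
By the Hopf trace formula, the Lefschetz number $1\pm3a+2\mu$ of an equivariant self-map of a finite free $S_3$-complex
is divisible by $6$.
Hence $a$ is odd and $\mu\ne 0$.
The eigenvalues of $\phi^*$ on $H^{k-1}(F)$ are $a+2b$, which is odd, and $a-b$.
If $a=b$, then $\phi^*$ has rank $1$ on $H^{k-1}(F)$ and hence rank $\le 1$ on $H^{2k-2}(F)$, contrary to $\mu\ne0$.
Thus $\phi$ is a rational homology equivalence.

If $k\ge3$, then $F$ is simply connected, so $\phi_*$ is an isomorphism on $\pi_*(F)\otimes\Q$, and we are done.
If $k=2$, then $\pi_1(F)=\langle x,y\rangle\x\Z$, where $\langle x,y\rangle$ is free.
Let $\psi$ be $\phi_*$ followed by the projection to $\langle x,y\rangle$.
If $\phi_*(w)=1$, then $\psi(x)$ and $\psi(y)$ satisfy a nontrivial relation in a free group, so they commute.
Then the image of $\psi$ is abelian, hence cyclic.
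So $\phi_*$ has rank $\le2$ on $H_1(F)\simeq\Z^3$, which is a contradiction.
\end{proof}

\section{Realizable immersions that do not lift}\label{examples}

In the following lemma $r\in\{2,3\}$ and $c\ge1$, and $S_r$ acts on $(\R^c)^r$ by permuting the factors.

\begin{lemma}\label{thickening}
Let $X$ be a finite free $S_r$-complex of dimension $d\ge1$, and let $t\ge 2d$.
Then there exist a closed smooth $t$-manifold $T$ with a free smooth action of $S_r$, equivariant maps $X\to T\to X$,
and a smooth open embedding $\big(T\x(\R^c)^r\big)/S_r\to\R^{t+rc}$.
\end{lemma}

\begin{proof}
Write $(\R^c)^r=V_0\oplus\R$, where $\R$ is a trivial subrepresentation, and let $\eta$ be the vector bundle over
$Y=X/S_r$ associated with $V_0$.
There exist a compact $(t+1)$-manifold $W$, built of handles of index $\le d$, and a homotopy equivalence $h\:W\to Y$ such
that $TW\oplus h^*\eta$ is stably trivial, and hence trivial (cf.\ \cite{Wa}).%
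\footnote{Attach one handle for each cell of $Y$. Since $t\ge2d$, the attaching sphere can be pushed into the boundary
and embedded there, and its normal bundle is in the stable range. So it has a framing for which the stable
trivialization of $TW\oplus h^*\eta$ extends over the handle.}
The total space $E$ of the disk bundle of $h^*\eta$ is parallelizable, so it immerses in $\R^{t+rc}$ by Hirsch's
theorem \cite{Hir}.
By general position we may assume that the immersion embeds a $d$-dimensional spine of $E$, and hence a neighborhood of
the spine.
This neighborhood contains a copy of $E$.
So $E$ embeds in $\R^{t+rc}$.

The part of $\Int E$ lying over an open collar of $\partial W$ is the total space of $h^*\eta\oplus\R$ over $\partial W$.
Let $T\to\partial W$ be the covering induced from $X\to Y$.
It remains to find an equivariant map $X\to T$.
The pair $(W,\partial W)$ has cells only in dimensions $\ge t+1-d>d$, so a homotopy inverse of $h$ deforms into $\partial W$.
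This lifts to the desired map.
\end{proof}

Given such a $T$, we define an immersion $f_T$ as follows.
Let $\Sigma$ be the sphere of radius $2$ in $(\R^c)^r\oplus\R$, and let $\Sigma_i\subset\Sigma$ be the great sphere
$\{u_i=0\}$.
The spheres $\Sigma_1,\dots,\Sigma_r$ have normal crossings, and their common points are the two poles.
The complement of their union contains an $S_r$-fixed point $q=(v,\dots,v,0)$, and the stereographic projection identifies
$\Sigma\but q$ equivariantly with $(\R^c)^r$.
Let
\[f_T\:N=\big(T\x(\Sigma_1\sqcup\dots\sqcup\Sigma_r)\big)/S_r\to\big(T\x(\Sigma\but q)\big)/S_r\subset\R^{t+rc}\]
be the obvious map.
It is an immersion with normal crossings of a closed manifold of dimension $t+(r-1)c$.
Hence it is stable \cite[III.3.11]{GG}.

\begin{proof}[Proof of Theorem \ref{thB}]
Let $c=m-n$ and $t=3n-2m$, so that $n=t+2c$ and $m=t+3c$.
Let $X$ be obtained from $F$ by attaching a free $S_3$-orbit of $(3k-4)$-cells, one of them along $w$.%
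\footnote{In \cite{AM} a free orbit of cells is attached in a similar way to the antipodal sphere $S^2$.}
Then $\dim X=3k-4$, so Lemma \ref{thickening} applies with $r=3$.
Let $f=f_T\:N^n\to\R^m$.

(3) Suppose that $f\x g\:N\to\R^m\x\R^k$ is injective for some continuous $g$.
The values of $g$ at the three preimages of the north pole define an equivariant map $T\to\Conf$.
The composition $F\subset X\to T\to\Conf\to F$ is equivariant and kills $w$, contrary to Lemma \ref{rigid}.

(2) The maps $\theta_{ij}=(z_i-z_j)/|z_i-z_j|$ form an equivariant map $F\to(S^{k-1})^3$.
It kills $w$, so it extends equivariantly over $X$.
We get maps $\theta_{ij}=-\theta_{ji}\:T\to S^{k-1}$, permuted by $S_3$ according to their indices.
A point of $\Delta_f$ is the orbit of a triple consisting of a point $s\in T$, an ordered pair $(i,j)$ and a point of
$\Sigma_i\cap\Sigma_j$.
Sending it to $\theta_{ij}(s)$ gives the required map.

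(1) By Lemma \ref{shear} the inclusion $F\subset\LL$ extends to an equivariant map $X\to\LL$.
So there is a smooth equivariant family of near-lifts $e_s$, $s\in T$.
The projection $\Sigma\to D_2$ identifies each open hemisphere with $\Int D_2$, and the parts of the $\Sigma_i$ in it with
the interiors of the $P_i$.
Let us use $e_s$ over both hemispheres.
Near the equator the result is a lift, whose height is the composition of the height of $e_s$ with the projection, and so
is smooth.
We obtain a smooth equivariant family of embeddings $\Sigma_1\sqcup\Sigma_2\sqcup\Sigma_3\to(\Sigma\but q)\x\R^k$,
and hence a smooth embedding $N\to\R^m\x\R^k$.
By squeezing the family $e_s$ and rescaling $\R^k$, we can make it as close to $f$ as we wish.
\end{proof}

In the last proof the symmetry of the triple point prevents the heights from degenerating.
To bring the dimension of the triple point manifold down to $2$ we use symmetries of the double point manifolds instead.

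\begin{proof}[Proof of Theorem \ref{sharp}]
Here $k=2$, $c=m-n\ge2$ and $3n-2m\ge2$.
It suffices to treat the case $3n-2m=2$, since we can then multiply the map by the identity of a sphere.
We identify $\R^2$ with $\C$, and $\{i,j,l\}$ stands for $\{1,2,3\}$.

{\it The base.}
Let $B$ be the connected sum of a torus and $\R P^2$.
The group $H^1(B;\Z)$ has a basis $a,b$ which comes from the torus.
Let $A=\Z/4\oplus\Z/2$, and let $T\to B$ be the regular $A$-covering defined by $(a\bmod4,\ b\bmod2)$.
Then $T$ is a torus with eight crosscaps.
Pinching the crosscaps, we get a map $T\to S^1\x S^1$ of degree one modulo $2$, whose components $a',b'\in H^1(T;\Z)$
satisfy $a=4a'$ and $b=2b'$ on $T$.
Put
\[\lambda_1=0,\qquad\lambda_2=b,\qquad\lambda_3=a.\]
The reductions of these classes modulo $2$ are homomorphisms $\bar\lambda_l\:A\to\Z/2$.

{\it The fiber.}
Let $Z=(S^c)^3$, with its three sheets $Z_i=\{u_i=o\}$, where $o\in S^c$ is a basepoint.
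They have a single triple point.
Let $E_l$ be another copy of $(S^c)^3$, in which we keep only the two sheets $Z_i$ and $Z_j$.
Since $c\ge2$, the group $A$ acts faithfully on $S^c$, by a rotation and a reflection.
Let $\alpha\in A$ act on $E_l$ by this action on the $l$th factor, and by exchanging the other two factors if
$\bar\lambda_l(\alpha)\ne0$.
Pick a point $o'\ne o$ of $S^c$ with trivial stabilizer, and let $q_l$ be the point with $u_l=o'$ and $u_i=u_j=o$.
Near $q_l$ the manifolds $Z$ and $E_l$ with their sheets look the same.
So we can form their connected sum at $q_l$, joining each sheet to the corresponding sheet.
Let us do this for $\{0\}\x Z\subset A\x Z$ and each of $E_1,E_2,E_3$, and extend equivariantly.

The result is a closed $3c$-manifold $G$ with an action of $A$, and an equivariant immersion with normal crossings
$S\to G$ of a closed $2c$-manifold.
Its triple points form one free orbit.
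Its manifold of unordered double points consists of three invariant $c$-spheres $C_1,C_2,C_3$, and $\alpha\in A$
exchanges the two sheets along $C_l$ if and only if $\bar\lambda_l(\alpha)\ne0$.

{\it The immersion.}
Let $f\:N=(T\x S)/A\to(T\x G)/A=M$.
Then $n=2c+2$ and $m=3c+2$.
The triple point manifold of $f$ is $T$.
It has a neighborhood $T\x D_2$, over which $f$ is $\id_T\x p$.
The manifold of unordered double points has three components $\bar\Delta_l=(T\x C_l)/A$.
They are $S^c$-bundles over $B$, so they have the same first cohomology as $B$.
Over $\bar\Delta_l$ the double covering by $\Delta_f$ has the class $\bar\lambda_l$.

{\it The map $f$ is not a $2$-prem.}
Suppose that $f\x g$ is injective, where $g\:N\to\C$ is continuous.
The map $\big(g(\cdot)-g(\cdot)\big)^2\:\bar\Delta_l\to\C\but0$ has a class $\mu_l\in H^1(B;\Z)$.
Its square root defines the double covering above, so $\mu_l\equiv\lambda_l$ modulo $2$.
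Consequently $\mu_3-\mu_1$ and $\mu_2-\mu_1$ span $H^1(B;\Q)$.

Let $z_1,z_2,z_3\:T\to\C$ be the heights of the three sheets along $T$.
Then $z_i-z_j$ has the class $\mu_l/2$ on $T$.
Consider the map
\[\zeta=\frac{z_1-z_2}{z_3-z_2}\:T\to\C\but\{0,1\}.\]
The classes of $\zeta$ and $1-\zeta$ are $(\mu_3-\mu_1)/2$ and $(\mu_2-\mu_1)/2$, so their rational span contains
$a'$ and $b'$.
Hence $a',b'\:\pi_1(T)\to\Z$ vanish on $\ker\zeta_*$ and so factor through the image of $\zeta_*$, which is a free group.
Thus the map $T\to S^1\x S^1$ factors up to homotopy through a graph.
This contradicts its having degree one modulo $2$.

{\it The map $f$ is $2$-realizable.}
By Lemma \ref{shear}, $x$ commutes with $[x,y]$ in $\pi_1(\LL)$.
Hence
\[[x^2,y]=x[x,y]x^{-1}[x,y]=[x,y]^2\]
in this group.
Pinching seven of the crosscaps, we map $T$ to a surface with fundamental group
$\langle\alpha,\beta,\gamma\mid[\alpha,\beta]=\gamma^2\rangle$, where $\alpha,\beta$ are dual to $a',b'$.
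The assignment $\alpha\mapsto x^2$, $\beta\mapsto y$, $\gamma\mapsto[x,y]$ is realized by a map of this surface to $\LL$.
Thus we get a smooth family of near-lifts parametrized by $T$, that is, an embedding of $f^{-1}(T\x D_2)$.
Over the shell $T\x(D_2\but\Int D_1)$ it is a lift $f\x g$.
Along the double points in the shell, the differences of heights of the sheets $(1,2)$, $(1,3)$ and $(2,3)$ have the classes
$2a'$, $b'$ and $0$.
These are $\lambda_3/2$, $\lambda_2/2$ and $\lambda_1/2$.

On the other hand, a map $\bar\Delta_l\to\C\but0$ of class $\lambda_l$ has a square root on the double covering with the class
$\bar\lambda_l$.
These square roots form an equivariant map $\theta\:\Delta_f\to\C\but0$.
Over the shell it has the same classes as the differences of heights.
So after an equivariant homotopy we may assume that $\theta$ is smooth and $\theta(s,s')=g(s)-g(s')$ over the shell.
Let $\sigma\:\Delta_f\to\C$ be a smooth invariant function which equals $g(s)+g(s')$ over the shell.

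Outside $T\x\Int D_1$ there are no triple points, so there $\Delta_f$ projects diffeomorphically onto a submanifold of $N$.
We extend $g$ over this submanifold by $(\sigma+\theta)/2$, and then smoothly over the rest of $N\but f^{-1}(T\x D_2)$.
Together with the family of near-lifts this gives a smooth embedding $N\to M\x\C$.
Squeezing and rescaling $\C$ bring it arbitrarily close to $f$.
\end{proof}

\section{An unbounded gap}\label{unbounded}

\begin{lemma}\label{index}
For every odd $q\ge3$ there exists a finite free $\Z/2$-complex $X$ which admits an equivariant map $X*S^j\to S^{j+3}$ for
some $j$, but no equivariant map to $S^q$.
\end{lemma}

\begin{proof}
Let $E_j$ be the space of maps $D^{j+1}\to S^{j+3}$ extending the standard inclusion of $S^j$, with $\Z/2$ acting by
conjugation with the antipodal maps.
An equivariant map $X\to E_j$ yields an equivariant map $X*S^j\to S^{j+3}$.
We have $E_j\simeq\Omega^{j+1}S^{j+3}$.
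The join with $S^0$ gives equivariant maps $E_j\to E_{j+1}$, whose telescope is weakly equivalent to
$\Omega^\infty\Sigma^\infty S^2$.
Let $E$ be a free $\Z/2$-CW approximation of this telescope.
Since the homotopy groups are finitely generated, we can choose $E$ with finite skeleta $E^{(i)}$.
Each of them maps equivariantly to some $E_j$.

Suppose that each $E^{(i)}$ also maps equivariantly to $S^q$.
The groups $H^i\big(E/(\Z/2);\,\pi_i(S^q)\big)$ are all finite, because $\pi_i(S^q)$ is finite for $i\ne q$ and
$H^*(E;\Q)$ is concentrated in even degrees.
By obstruction theory, the equivariant homotopy classes of those maps $E^{(i)}\to S^q$ that extend over $E^{(i+1)}$
form a finite set.
These sets are nonempty, so their inverse limit is nonempty.
Hence there is an equivariant map $E\to S^q$.

Let $Y$ be the Bousfield--Kan $2$-completion of $S^q$, with the induced involution.
By Miller's theorem \cite{Mi} the space of based maps $\R P^\infty\to Y$ is weakly contractible.
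McGibbon \cite{McG} proved that a connected infinite loop space with torsion fundamental group becomes contractible after
nullification with respect to $\R P^\infty$ followed by $2$-completion.
Therefore the space of based maps $E\to Y$ is weakly contractible.
So the inclusion of constant maps $Y\to\Map(E,Y)$, which is equivariant, is a weak equivalence, and it induces a weak
equivalence of homotopy fixed point spaces.

The map $E\to S^q\to Y$ is a fixed point of $\Map(E,Y)$.
Hence $Y$ has a homotopy fixed point; that is, the projection of its Borel construction to $\R P^\infty$ has a section.
This is impossible, since that Borel construction has the mod $2$ cohomology of $\R P^q$.
Thus some $E^{(i)}$ is the required complex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Take $X$ from Lemma \ref{index} with $q\ge K-1$.
Apply Lemma \ref{thickening} with $r=2$, $t=2\dim X$ and $c=t$, and let $f=f_T\:N^{2t}\to\R^{3t}$.
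Then $\Delta_f$ consists of two copies of $T$, one for each pole.
So there are equivariant maps $X\to\Delta_f\to X$.
The first one shows that $\Delta_f$ has no equivariant map to $S^{K-1}$, and hence $f$ is not a topological $K$-prem.
The second one yields an equivariant map $\Delta_f*S^j\to S^{j+3}$.
By the criterion of Akhmetiev and Melikhov \cite[\S\S1--2]{AM}, a stable smooth immersion $N^n\to\R^m$ with
$2(m+k)\ge3(n+1)$ is smoothly $k$-realizable if and only if for some $j$ there is an equivariant map
$\Delta_f*S^j\to S^{j+k}$.
The inequality holds for $n=2t$, $m=3t$ and $k=3$, so $f$ is smoothly $3$-realizable.
\end{proof}

\end{document}
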